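\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\title[Sharp CLR type inequalities for Hardy--Schr\"odinger operators]{Sharp Cwikel--Lieb--Rozenblum type inequalities\\ for Hardy--Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best constant in the Cwikel--Lieb--Rozenblum (CLR) type inequality of Duong, Frank, Le, Nam and Nguyen for $-\Delta-(d-2)^2/(4|x|^2)-W(x)$ in all dimensions $d\ge4$. For $d=3$, after enlarging the additive constant, we identify it with the best constant in the classical CLR inequality. For fractional and higher order operators we prove a bound with sharp constants in the whole range $0<s<d/2$, and we characterize the nonnegative potentials for which Weyl's law holds.
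\end{abstract}

\maketitle

\section{Introduction and Main Results}

For $d\ge3$, the Cwikel--Lieb--Rozenblum inequality \cite{Cw,Li,Ro} bounds the number of negative eigenvalues of a Schr\"odinger operator on $L^2(\R^d)$ by
\begin{equation}\label{eq:CLR}
N(0,-\Delta-W)\le L_d\int_{\R^d}W(x)_+^{d/2}\dd x .
\end{equation}
We write $L_d$ for the best constant. Its value is not known; see \cite{HPP} for a recent discussion. If $S_d=\frac{d(d-2)}4|\Sph^d|^{2/d}$ is the best constant in Sobolev's inequality $\|\nabla u\|_2^2\ge S_d\|u\|_{2d/(d-2)}^2$, then
\begin{equation}\label{eq:LiYau}
S_d^{-d/2}\le L_d\le e^{d/2-1}S_d^{-d/2};
\end{equation}
see \cite[Theorem 2.1]{FLS}, which builds on the method of Li and Yau \cite{LiYa}.

This paper concerns the analogue of \eqref{eq:CLR} for the critical Hardy operator
$$
\cL=-\Delta-\frac{(d-2)^2}{4|x|^2}\ge0 .
$$
Ekholm and Frank \cite{EkFr} showed that the Lieb--Thirring inequalities for positive eigenvalue moments survive the subtraction of the Hardy term, whereas \eqref{eq:CLR} does not. A logarithmic weight is needed, as in the Hardy--Sobolev inequality of Filippas and Tertikas \cite{FT}. Lundholm \cite{Lu} obtained CLR type bounds with such a weight outside a ball, with an extra potential term when $d\ge4$. On the whole space, Duong, Frank, Le, Nam and Nguyen \cite{DFLNN} proved that
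\begin{equation}\label{eq:DFLNN}
N(0,\cL-W)\le1+C_d\int_{\R^d}W(x)_+^{d/2}(1+|\ln|x||)^{d-1}\dd x
\end{equation}
with an unspecified constant $C_d$. From now on $C_d$ is the smallest constant for which \eqref{eq:DFLNN} holds for all $W$. Our first result determines it for $d\ge4$.

\begin{theorem}[Best constant for the Hardy--Schr\"odinger operator]\label{thm:local}
\leavevmode
\begin{enumerate}
\item[(i)] If $d\ge4$, then $C_d=K_d:=(d-2)^{d-1}S_d^{-d/2}$. In particular,
\begin{equation}\label{eq:main}
N(0,\cL-W)\le1+K_d\int_{\R^d}W(x)_+^{d/2}(1+|\ln|x||)^{d-1}\dd x .
\end{equation}
\item[(ii)] If $d=3$, then $L_3\le C_3\le(5/4)^{3/2}L_3$, and
\begin{equation}\label{eq:main3}
N(0,\cL-W)\le3+L_3\int_{\R^3}W(x)_+^{3/2}(1+|\ln|x||)^{2}\dd x .
\end{equation}
\end{enumerate}
Neither $K_d$ in \eqref{eq:main} nor $L_3$ in \eqref{eq:main3} can be lowered, even if the additive constant is replaced by an arbitrarily large one.
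\end{theorem}

Potentials are always real-valued and locally integrable on $\R^d\setminus\{0\}$. We define $N(0,\cdot)$ as the supremum of the dimensions of the subspaces of $C_c^\infty(\R^d\setminus\{0\})$ on which the quadratic form is negative definite. By Glazman's lemma, this is the dimension of the negative spectral subspace of the Friedrichs realization whenever the latter exists.

\begin{remark}
The number $K_d^{-2/d}$ is the best constant in the one-function Hardy--Sobolev inequality on the ball, found by Adimurthi, Filippas and Tertikas \cite{AFT}; see also \cite{Zo}. Thus for $d\ge4$ nothing is lost in passing from one bound state to many. For example, $C_4=3/(4\pi^2)$.
\end{remark}

\begin{remark}
In dimension three our answer is incomplete. We do not know whether the $3$ in \eqref{eq:main3} can be replaced by $1$, that is, whether $C_3=L_3$. Moreover, $L_3$ is only known to lie between $S_3^{-3/2}\approx0.078$ and Lieb's bound $0.116$. On the other hand, Theorem \ref{thm:frac} below gives the explicit sharp constant $S_3^{-3/2}$, with additive constant $1$, once the logarithm is shifted.
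\end{remark}

As in \cite{So,BiLa,EkFr,DFLNN}, the proof for $d\ge4$ separates radial from nonradial functions. The radial ones are counted by the one-dimensional bound of Glaser, Martin, Grosse and Thirring \cite{GMGT}. Normally the separation costs a constant factor in the potential. Our point is to let this factor depend on $x$, so that it tends to $1$ on the radial part as $|\ln|x||\to\infty$. The resulting loss on the nonradial part is absorbed by the logarithmic weight.

We turn to other powers of the Laplacian. Let $d\ge1$, $0<s<d/2$ and $p=d/(2s)$. The sharp Hardy inequality \cite{He,Ya} reads
$$
\cL_s=(-\Delta)^s-\frac{\cC_{s,d}}{|x|^{2s}}\ge0,\qquad
\cC_{s,d}=2^{2s}\frac{\Gamma(\frac{d+2s}4)^2}{\Gamma(\frac{d-2s}4)^2}.
$$
Lieb--Thirring inequalities for $\cL_s$ are known in this whole range \cite{Fr09}. For the number of eigenvalues, \cite{DFLNN} gives the bound $C(1+\int W_+^p(1+|\ln|x||)^{2p-1}\dd x)$ when $s<1$, by a method that relies on the Beurling--Deny conditions. Set
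\begin{gather*}
g_p=\frac{(p-1)^{p-1}\Gamma(2p)}{p^p\,\Gamma(p)^2},\qquad
\kappa_{s,d}=\cC_{s,d}\sum_{n\ge0}\Big(\frac1{(2n+\frac d2-s)^2}-\frac1{(2n+\frac d2+s)^2}\Big),\\
K_{s,d}=\frac{g_p}{|\Sph^{d-1}|\,\kappa_{s,d}^{\,p}} .
\end{gather*}
One has $\kappa_{1,d}=1$, and $K_{1,d}=(d-2)^{d-1}S_d^{-d/2}$ because $|\Sph^d|/|\Sph^{d-1}|=2^{d-1}\Gamma(d/2)^2/\Gamma(d)$. In the relativistic case, $K_{1/2,3}=240/\pi^4$.

\begin{theorem}[Sharp bound in the whole range]\label{thm:frac}
Let $d\ge1$, $0<s<d/2$ and $p=d/(2s)$. There is a number $a\ge1$, depending only on $s$ and $d$, such that for all $W$
\begin{equation}\label{eq:frac}
N(0,\cL_s-W)\le1+K_{s,d}\int_{\R^d}W(x)_+^{p}\,\big(a+|\ln|x||^2\big)^{p-\frac12}\dd x .
\end{equation}
The additive constant $1$ is optimal. Neither $K_{s,d}$ nor the power $p-\frac12$ can be lowered, whatever the values of $a$ and of the additive constant.
\end{theorem}

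In particular, $N(0,\cL_s-W)\le1+C\int W_+^{d/(2s)}(1+|\ln|x||)^{(d-s)/s}\dd x$ for all $0<s<d/2$. We do not compute the smallest possible $a$. The proof of Theorem \ref{thm:frac} has two further ingredients: a decomposition of the inverse of the Mellin symbol of $\cL_s$, and a version of the bound of \cite{GMGT} that grows only linearly for large potentials.

Although \eqref{eq:frac} is sharp, finiteness of its right-hand side is not necessary for semiclassical behavior. Our last result gives the exact condition. For $j\in\mathbb Z$ and $\tau>0$ let
$$
\zeta_j(W)=2^j\int_{\{2^j\le|\ln|x||<2^{j+1}\}}\frac{W(x)_+}{|x|^{d-2s}}\dd x,\qquad
n(\tau,W)=\#\{j:\zeta_j(W)>\tau\}.
$$
Let $L^{\rm cl}=(2\pi)^{-d}|\Sph^{d-1}|/d$.

\begin{theorem}[Necessary and sufficient conditions]\label{thm:weyl}
Let $d\ge1$, $0<s<d/2$ and $p=d/(2s)$. There is a constant $C=C(s,d)$ such that for all $W$
\begin{equation}\label{eq:weak}
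N(0,\cL_s-W)\le1+C\Big(\int_{\R^d}W(x)_+^p\dd x+\sup_{\tau>0}\tau^pn(\tau,W)\Big).
\end{equation}
Moreover, the following holds for $W\ge0$.
\begin{enumerate}
\item[(i)] $N(0,\cL_s-\lambda W)=O(\lambda^p)$ as $\lambda\to\infty$ if and only if the right-hand side of \eqref{eq:weak} is finite.
\item[(ii)] Weyl's law
$$
\lim_{\lambda\to\infty}\lambda^{-p}N(0,\cL_s-\lambda W)=L^{\rm cl}\int_{\R^d}W(x)^p\dd x<\infty
$$
holds if and only if $W\in L^p(\R^d)$ and $\tau^pn(\tau,W)\to0$ as $\tau\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
By H\"older's inequality,
\begin{equation}\label{eq:holder}
\zeta_j(W)^p\lesssim_{s,d}2^{j(2p-1)}\int_{\{2^j\le|\ln|x||<2^{j+1}\}}W(x)_+^p\dd x .
\end{equation}
Hence \eqref{eq:weak} implies the weighted bounds above, up to the constant, and Weyl's law holds whenever $W\ge0$ and the integral in \eqref{eq:frac} is finite. That integral diverges for
$$
W(x)=|x|^{-2s}(1+|\ln|x||)^{-2}\big(\ln(2+|\ln|x||)\big)^{-1/p}.
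$$
Here $W\in L^p$ and $\zeta_j\asymp j^{-1/p}$ as $j\to\infty$, so the growth is $O(\lambda^p)$ but Weyl's law fails.
\end{remark}

Conditions on dyadic sequences like $(\zeta_j)$ come from the work of Birman, Laptev and Solomyak in dimensions one and two \cite{So,BiLa,LaSo}; see the survey \cite{RoSo}, and \cite{FLR} for related weighted bounds. Theorem \ref{thm:weyl} adapts their approach to $\cL_s$.

Theorems \ref{thm:local}, \ref{thm:frac} and \ref{thm:weyl} are proved in Sections \ref{sec:local}, \ref{sec:nonlocal} and \ref{sec:weyl}, respectively.

\section{Local Case}\label{sec:local}

\subsection{Passage to the Cylinder}\label{ss:cyl}
In this subsection $0<s<d/2$ is arbitrary, and $p=d/(2s)>1$. Let $\Sigma=\R\times\Sph^{d-1}$ with measure ${\rm d}t\dd\omega$, where $\Sph^0$ carries counting measure. The norm of $L^2(\Sigma)$ is denoted by $\|\cdot\|$, and a bar over a function on $\Sigma$ denotes its mean over $\Sph^{d-1}$. Put
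$$
x=e^t\omega,\qquad u(x)=|x|^{s-d/2}v(t,\omega),\qquad V(t,\omega)=|x|^{2s}W(x).
$$
Then $\int W|u|^2\dd x=\int_\Sigma V|v|^2$ and $\int W_+^p\,w(\ln|x|)\dd x=\int_\Sigma V_+^p\,w(t)$ for every weight $w$. We write $\cC=\cC_{s,d}$ and
$$
\cE[v]=\|(-\Delta)^{s/2}u\|_{L^2(\R^d)}^2,\qquad h[v]=\langle u,\cL_su\rangle=\cE[v]-\cC\|v\|^2\ge0 .
$$
Let $\cH\subset L^2(\Sigma)$ be the image of $\dot H^s(\R^d)$, with norm $\cE^{1/2}$. Since $s<d/2$, the space $C_c^\infty(\Sigma)$ is dense in $\cH$.

For a Hermitian form $q$, let $\cN(q)$ be the supremum of the dimensions of its negative definite subspaces. Thus $N(0,\cL_s-W)=\cN(h-V)$, computed on $C_c^\infty(\Sigma)$. If $V\in L^p(\Sigma)$, then $h-V$ and $\cE-V$ are continuous on $\cH$ by Sobolev's inequality, and we may compute on $\cH$ instead. The CLR inequality for $(-\Delta)^s$, valid for all $0<s<d/2$ \cite{Cw,Ro,Fr14}, says that
\begin{equation}\label{eq:CLRcyl}
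\cN(\cE-V)\le L_{s,d}\int_\Sigma V_+^p ,
\end{equation}
with $L_{1,d}=L_d$. We will often use that, for linear maps $A_1$ and $A_2$,
\begin{equation}\label{eq:index}
q[v]\ge q_1[A_1v]+q_2[A_2v]\ \text{ for all }v\quad\Longrightarrow\quad\cN(q)\le\cN(q_1)+\cN(q_2).
\end{equation}
Indeed, in a finite-dimensional negative subspace for $q$, the form $q_i\circ A_i$ is nonnegative on a subspace of codimension at most $\cN(q_i)$, and these two subspaces intersect trivially.

Call $V$ \emph{regular} if it is nonnegative, bounded and compactly supported in $\{t\ne0\}$. The truncations
$$
V^{(k)}=\min(V_+,k)\1_{\{1/k\le|t|\le k\}}
$$
are regular. On every finite-dimensional subspace of $C_c^\infty(\Sigma)$ the forms $h-V^{(k)}$ converge to $h-V_+$, so $\cN(h-V)\le\sup_k\cN(h-V^{(k)})$. It therefore suffices to prove \eqref{eq:main}, \eqref{eq:main3}, \eqref{eq:frac} and \eqref{eq:weak} for regular $V$.

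A \emph{splitting} of a regular $V$ is a pair of bounded functions $V_1,V_2$ that vanish where $V=0$, and elsewhere are positive with $1/V_1+1/V_2=1/V$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:split}
V|f+g|^2\le V_1|f|^2+V_2|g|^2 .
\end{equation}

\subsection{One-Dimensional Estimates}
Let $p>1$ and $p'=p/(p-1)$. Bliss' inequality \cite{Bl}, in the normalization of \cite{GMGT}, states that
\begin{equation}\label{eq:bliss}
\int_0^\infty\Big(\frac{|f(t)|^2}{t}\Big)^{p'}\frac{{\rm d}t}t\le g_p^{1/(p-1)}\Big(\int_0^\infty|f'|^2\dd t\Big)^{p'},\qquad f\in H_0^1(0,\infty),
\end{equation}
and that the constant is sharp. Define the convex function
$$
\Phi(y)=p\sup_{0\le\rho\le1}\Big(y\rho-\frac{\rho^{p'}}{p'g_p^{1/(p-1)}}\Big),\qquad y\ge0 .
$$
Dropping either the constraint $\rho\le1$ or the negative term, we find
\begin{equation}\label{eq:Phi}
\Phi(y)\le\min(g_py^p,\,py).
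\end{equation}
Let $N_1(U)$ be the number of negative eigenvalues of $-\partial_t^2-U$ on $L^2(\R)$.

\begin{lemma}\label{lem:1d}
Let $U\ge0$ be bounded with compact support, and let $z_j=2^j\int_{\{2^j\le|t|<2^{j+1}\}}U\dd t$. Then
\begin{align}
N_1(U)&\le1+\int_\R\Phi\big(t^2U(t)\big)\frac{{\rm d}t}{|t|},\label{eq:1da}\\
N_1(U)&\le1+4\sum_{j\in\mathbb Z:\ z_j>1/68}z_j .\label{eq:1db}
\end{align}
\end{lemma}

With $g_py^p$ in place of $\Phi(y)$, \eqref{eq:1da} is the bound of \cite{GMGT}. We follow their argument and add the pointwise estimate $|f|^2\le t\int|f'|^2$, a one-function form of the Strauss type estimate in \cite{DFLNN}. Bounds like \eqref{eq:1db} are classical; see \cite{RoSo}.

\begin{proof}
A Dirichlet condition at $t=0$ lowers $N_1(U)$ by at most one. Suppose that the Dirichlet problem on $(0,\infty)$ has $n$ negative eigenvalues. By Sturm's oscillation theorem, a nontrivial real solution of $-\psi''=U\psi$, $\psi(0)=0$, has $n$ positive zeros, and hence $n$ bounded nodal intervals in $(0,\infty)$. For such an interval $I$, let $f$ be a multiple of $\psi\1_I$ with
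$$
\int_I|f'|^2\dd t=\int_IUf^2\dd t=1 .
$$
The function $\rho=f^2/t$ satisfies $0\le\rho\le1$. By the definition of $\Phi$ and \eqref{eq:bliss},
$$
1=\int_I(t^2U)\rho\,\frac{{\rm d}t}t\le\frac1p\int_I\Phi(t^2U)\frac{{\rm d}t}t+\frac1{p'} .
$$
Thus $\int_I\Phi(t^2U)\,{\rm d}t/t\ge1$. Summing over the nodal intervals of both half-lines gives \eqref{eq:1da}.

Next let $J_j=[2^j,2^{j+1})$. We have
$$
2^{-j}\sup_{J_j}f^2\le\int_{J_j}\Big(\frac{8f^2}{t^2}+2|f'|^2\Big)\dd t,
$$
so $\sum_j2^{-j}\sup_{J_j}f^2\le34$ by Hardy's inequality. Hence the intervals $J_j$ with $z_j\le1/68$ contribute at most $1/2$ to $\int Uf^2$. On the others we use $f^2\le2^{j+1}$ and get
$$
\frac12\le\sum_{j:\ z_j>1/68}2^{j+1}\int_{I\cap J_j}U\dd t .
$$
Summing over the nodal intervals as before gives \eqref{eq:1db}.
\end{proof}

The next lemma provides the trial potentials.

\begin{lemma}\label{lem:trial}
For $n\ge1$ and $\eta>0$ there are an $n$-dimensional space $X\subset C_c^\infty(0,\infty)$ and a function $0\le U\in C_c(0,\infty)$ such that
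$$
\int|f'|^2\dd t<\int U|f|^2\dd t\quad\text{for }0\ne f\in X,\qquad g_p\int U^pt^{2p-1}\dd t\le(1+\eta)n .
$$
\end{lemma}

\begin{proof}
For $n=1$, take a real $\phi\in C_c^\infty(0,\infty)$ that nearly saturates \eqref{eq:bliss}, with $\int|\phi'|^2=1$. Put $\rho=\phi^2/t$ and $A=\int\rho^{p'}{\rm d}t/t$, and define $U$ by $t^2U=(1+\delta)A^{-1}\rho^{p'-1}$. Then $\int U\phi^2=1+\delta$ and $\int U^pt^{2p-1}=(1+\delta)^pA^{1-p}$. The latter is arbitrarily close to $1/g_p$.

For general $n$, let $X$ be spanned by $\phi(t/D^k)$, $k=1,\dots,n$, and use the potential $\sum_{k=1}^nD^{-2k}U(t/D^k)$. Here $D$ is so large that the supports are disjoint.
\end{proof}

\subsection{Conclusion of Theorem \ref{thm:local} for $d\ge4$}
For $s=1$ we have $p=d/2$ and
$$
h[v]=\int_\Sigma\big(|\partial_tv|^2+|\nabla_\omega v|^2\big),\qquad\cE[v]=h[v]+\frac{(d-2)^2}4\|v\|^2 .
$$
Write $v=f+g$ with $f=\overline v$. Since $\overline g=0$, we have $h[g]\ge(d-1)\|g\|^2$. Therefore
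$$
h[v]\ge|\Sph^{d-1}|\int_\R|f'|^2\dd t+M^{-1}\cE[g],\qquad M=\frac{d^2}{4(d-1)} .
$$
Let $(V_1,V_2)$ be a splitting of a regular $V$. By \eqref{eq:split} and \eqref{eq:index},
$$
\cN(h-V)\le N_1(\overline{V_1})+\cN(\cE-MV_2).
$$
Using \eqref{eq:1da}, \eqref{eq:Phi}, Jensen's inequality and \eqref{eq:CLRcyl}, we obtain
\begin{equation}\label{eq:localstep}
\cN(h-V)\le1+K_d\int_\Sigma V_1^p|t|^{2p-1}+M^pL_d\int_\Sigma V_2^p .
\end{equation}

We claim that $M^pL_d\le K_d$. By \eqref{eq:LiYau} it is enough to check that $M^pe^{p-1}\le(d-2)^{2p-1}$. For $d=4$ this reads $16e/9\le8$. For $d\ge5$ it follows from $M\le d-2$ and $e\le d-2$.

Now choose
$$
V_1=(1+|t|^{-\alpha})V,\qquad V_2=(1+|t|^\alpha)V,\qquad\alpha=\frac{2p-1}{p+1}.
$$
This is a splitting, and $\alpha\ge1$ because $d\ge4$. Since $2p-1-\alpha p=\alpha$,
$$
V_1^p|t|^{2p-1}+V_2^p=(1+|t|^\alpha)^{p+1}V^p\le(1+|t|)^{2p-1}V^p .
$$
Inserting this into \eqref{eq:localstep} proves \eqref{eq:main}.

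For optimality, suppose that \eqref{eq:main} holds with $1$ and $K_d$ replaced by $A$ and $C$. Take $X$ and $U$ from Lemma \ref{lem:trial}, and let $V_R(t,\omega)=R^{-2}U(t/R)$. The functions $f(t/R)$, $f\in X$, show that $\cN(h-V_R)\ge n$. Also,
$$
\lim_{R\to\infty}\int_\Sigma V_R^p(1+|t|)^{2p-1}=|\Sph^{d-1}|\int U^pt^{2p-1}\dd t\le\frac{(1+\eta)n}{K_d}.
$$
Hence $n\le A+C(1+\eta)n/K_d$. Letting $n\to\infty$ and then $\eta\to0$ gives $C\ge K_d$. \qed

\subsection{Conclusion of Theorem \ref{thm:local} for $d=3$}
Here we use a change of variables, in the spirit of \cite{AFT,Lu}. Put $t=\sinh y$ and $v(t,\omega)=(\cosh y)^{1/2}\phi(y,\omega)$, and define
$$
Q=\frac3{4\cosh^2y},\qquad\widetilde V(y,\omega)=(\cosh y)^2\,V(\sinh y,\omega).
$$
Then $|\partial_tv|^2\dd t=|\partial_y\phi+\frac12\phi\tanh y|^2\dd y$. An integration by parts gives
\begin{equation}\label{eq:3d}
\begin{aligned}
h[v]-\int_\Sigma V|v|^2&=\int_\Sigma\Big(|\partial_y\phi|^2+\cosh^2y\,|\nabla_\omega\phi|^2+\big(\tfrac14-Q-\widetilde V\big)|\phi|^2\Big)\dd y\dd\omega\\
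&\ge\cE[\phi]-\int_\Sigma(Q+\widetilde V)|\phi|^2\dd y\dd\omega .
\end{aligned}
\end{equation}
Note that $\widetilde V^{3/2}\dd y=V^{3/2}(1+t^2)\dd t$ and $Q^{3/2}\dd y=(3/4)^{3/2}(1+t^2)^{-2}\dd t$.

\smallskip
\emph{Upper bound on $C_3$.} The metric $(\cosh y)^{-2}({\rm d}y^2+{\rm d}\omega^2)$ is the round metric on $\Sph^3$ without its poles. For $\psi=(\cosh y)^{1/2}\phi$ we have
$$
\cE[\phi]=\int_{\Sph^3}\Big(|\nabla\psi|^2+\frac34|\psi|^2\Big),\qquad\int_\Sigma Q|\phi|^2=\frac34\int_{\Sph^3}|\psi|^2 .
$$
The first positive eigenvalue of $-\Delta_{\Sph^3}$ is $3$. So $\int Q|\phi|^2\le\frac15\cE[\phi]$ on the subspace $\int_{\Sph^3}\psi=0$, which has codimension one. By \eqref{eq:3d} and \eqref{eq:CLRcyl},
$$
\cN(h-V)\le1+\cN\big(\tfrac45\cE-\widetilde V\big)\le1+(5/4)^{3/2}L_3\int_\Sigma V^{3/2}(1+t^2).
$$
Thus $C_3\le(5/4)^{3/2}L_3$.

\smallskip
\emph{Proof of \eqref{eq:main3}.} By \eqref{eq:3d} and \eqref{eq:CLRcyl} we also have $\cN(h-V)\le L_3\int(Q+\widetilde V)^{3/2}\dd y\dd\omega$. Let $\sigma=2|t|/(1+t^2)$. By convexity,
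$$
(Q+\widetilde V)^{3/2}\le(1+\sigma)\widetilde V^{3/2}+F(\sigma)Q^{3/2},\qquad F(\sigma)=\big(1-(1+\sigma)^{-2}\big)^{-1/2}.
$$
Since $(1+\sigma)(1+t^2)=(1+|t|)^2$, the first term yields the integral in \eqref{eq:main3}. For the second, substitute $t=\tan\theta$ and use the symmetry $\theta\mapsto\frac\pi2-\theta$. As $F$ is decreasing and $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$,
$$
\int_\R\frac{F(\sigma)\dd t}{(1+t^2)^2}=\int_0^{\pi/2}F(\sin\theta)\dd\theta\le\frac\pi2\int_0^1\frac{(1+\sigma)\dd\sigma}{\sqrt{\sigma(2+\sigma)}}=\frac{\sqrt3\,\pi}2 .
$$
Because $S_3^{3/2}=2\pi^2(3/4)^{3/2}$, it follows from \eqref{eq:LiYau} that
$$
L_3\int_\Sigma F(\sigma)Q^{3/2}\dd y\dd\omega\le\sqrt3\,L_3S_3^{3/2}\le\sqrt{3e}<3 .
$$

\smallskip
\emph{Optimality.} Suppose that \eqref{eq:main3} holds with $3$ and $L_3$ replaced by $A$ and $C$. Let $W_0\ge0$ be bounded with compact support, and let $n=N(0,-\Delta-W_0)$. Choose distinct points $x_1,\dots,x_k$ on the unit sphere and put
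$$
W_\eps(x)=\sum_{i=1}^k\eps^{-2}W_0\big((x-x_i)/\eps\big).
$$
For small $\eps$, rescaled and translated trial functions with disjoint supports give $N(0,\cL-W_\eps)\ge kn$. Letting $\eps\to0$ we find $kn\le A+Ck\int W_0^{3/2}$. Letting $k\to\infty$ gives $n\le C\int W_0^{3/2}$. Since $W_0$ is arbitrary, $C\ge L_3$. \qed

\section{Nonlocal Case}\label{sec:nonlocal}

\subsection{The Mellin Symbol}
Let $0<s<d/2$ and $\kappa=\kappa_{s,d}$. Denote by $\widehat v_\ell(\xi)$ the projection onto the spherical harmonics of degree $\ell$ of the unitary Fourier transform of $v$ in $t$. For $d=1$, only $\ell=0,1$ occur. The Mellin transform diagonalizes $\cE$ (see \cite{Ya}):
\begin{equation}\label{eq:mellin}
\cE[v]=\sum_\ell\int_\R\Theta_\ell(\xi)\|\widehat v_\ell(\xi)\|_{L^2(\Sph^{d-1})}^2\dd\xi,\qquad
\Theta_\ell(\xi)=2^{2s}\left|\frac{\Gamma\big(\frac{d+2s}4+\frac{\ell+i\xi}2\big)}{\Gamma\big(\frac{d-2s}4+\frac{\ell+i\xi}2\big)}\right|^2 .
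\end{equation}
Thus $h$ has the symbol $T_\ell=\Theta_\ell-\cC$. By Stirling's formula, $\Theta_\ell(\xi)\asymp(1+\ell+|\xi|)^{2s}$. In particular $\cH=H^s(\Sigma)$, which consists of all $v\in L^2(\Sigma)$ for which the sum in \eqref{eq:mellin} is finite.

The product formula for the gamma function gives
$$
\Theta_\ell(\xi)=\Theta_\ell(0)\prod_{n\ge0}\frac{1+\xi^2(2n+\ell+\frac d2-s)^{-2}}{1+\xi^2(2n+\ell+\frac d2+s)^{-2}} .
$$
Hence $\Theta_\ell(\xi)$ is strictly increasing in $|\xi|$. By the strict log-convexity of $\Gamma$, the sequence $\Theta_\ell(0)$ is strictly increasing. Since $\Theta_0(0)=\cC$, we also obtain
\begin{equation}\label{eq:T0}
T_0(\xi)=\kappa\xi^2+O(\xi^4)\quad\text{as }\xi\to0,\qquad0\le T_0(\xi)\lesssim_{s,d}\xi^2(1+\xi^2)^{\lceil s\rceil}.
\end{equation}

\subsection{Decoupling}
The next lemma replaces the separation of radial functions used in the local case. The one-dimensional term keeps the exact coefficient $\kappa$.

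\begin{lemma}\label{lem:decouple}
There is a constant $M=M(s,d)$ such that for every splitting $(V_1,V_2)$ of a regular $V$,
$$
\cN(h-V)\le N_1\big(\kappa^{-1}\overline{V_1}\big)+\cN(\cE-MV_2).
$$
\end{lemma}

\begin{proof}
If $M$ is large enough, then for all $\xi\ne0$
\begin{equation}\label{eq:inverse}
\frac1{T_0(\xi)}\le\frac1{\kappa\xi^2}+\frac M{\Theta_0(\xi)},\qquad\frac1{T_\ell(\xi)}\le\frac M{\Theta_\ell(\xi)}\quad(\ell\ge1).
\end{equation}
Indeed, for $|\xi|\le1$ both $1/T_0-1/(\kappa\xi^2)$ and $\Theta_0$ are bounded, by \eqref{eq:T0}. If $|\xi|\ge1$ or $\ell\ge1$, then $\Theta_\ell(\xi)\ge\min(\Theta_0(1),\Theta_1(0))>\cC$, so that $\Theta_\ell/T_\ell$ is bounded.

Given $v$, define a function $f$ of $t$ alone, and a function $g$ on $\Sigma$, by
$$
\widehat f=m\,\widehat v_0,\qquad m(\xi)=\frac{\Theta_0(\xi)}{M\kappa\xi^2+\Theta_0(\xi)},\qquad g=v-f .
$$
Since $0\le m\le1$, we have $f\in H^1(\R)$ and $g\in\cH$ for $v\in C_c^\infty(\Sigma)$. By \eqref{eq:inverse},
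$$
\kappa\xi^2m^2+\frac{\Theta_0}M(1-m)^2=\Big(\frac1{\kappa\xi^2}+\frac M{\Theta_0}\Big)^{-1}\le T_0 .
$$
Together with the second inequality in \eqref{eq:inverse}, this gives
$$
h[v]\ge\kappa|\Sph^{d-1}|\int_\R|f'|^2\dd t+M^{-1}\cE[g].
$$
The lemma now follows from \eqref{eq:split} and \eqref{eq:index}.
\end{proof}

\subsection{Conclusion of Theorem \ref{thm:frac}}
Write $K=K_{s,d}$, $c=\cC/(2M)$ and $b=(2M)^pL_{s,d}$. By Hardy's inequality,
$$
\cE-MV_2\ge\tfrac12\big(\cE-2M(V_2-c)_+\big).
$$
Lemma \ref{lem:decouple}, \eqref{eq:1da}, Jensen's inequality and \eqref{eq:CLRcyl} therefore give
$$
\cN(h-V)\le1+\int_\Sigma G,\qquad G=\frac{\Phi(t^2V_1/\kappa)}{|\Sph^{d-1}|\,|t|}+b\,(V_2-c)_+^p .
$$
By \eqref{eq:Phi}, the first term of $G$ is at most $K|t|^{2p-1}V_1^p$. We will choose the splitting, depending on the size of $V$, so that
\begin{equation}\label{eq:G}
G\le K(a+t^2)^{p-1/2}V^p .
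\end{equation}
Since $p>1$, we can fix $\Lambda>0$ and then $t_0>0$, depending only on $s$ and $d$, such that
$$
\frac{2py}\kappa\le\frac{g_p}2\Big(\frac y\kappa\Big)^p\ \text{ for }y\ge\Lambda,\qquad t_0^2\ge\frac{2\Lambda}c,\qquad2^pb\le\frac K2t_0^{2p-1}.
$$
On the set $\{V>0\}$ we distinguish three cases.

\smallskip
\emph{Case 1: $|t|\le t_0$.} Take $V_1=V_2=2V$. Then $G\le2^p(Kt_0^{2p-1}+b)V^p$, which gives \eqref{eq:G} if $a$ is large enough.

\smallskip
\emph{Case 2: $|t|>t_0$ and $t^2V\ge\Lambda$.} Take $V_1=V_2=2V$ again. The linear bound $\Phi(y)\le py$ and the choice of $\Lambda$ and $t_0$ give
$$
G\le\frac K2|t|^{2p-1}V^p+2^pb\,V^p\le K|t|^{2p-1}V^p .
$$

\smallskip
\emph{Case 3: $|t|>t_0$ and $t^2V<\Lambda$.} Here $V<c/2$. Take $V_2=c$ and $V_1=V/(1-V/c)$, so that the second term of $G$ vanishes. With $\delta=2\Lambda/(ct^2)\le1$ we have $V_1\le(1+\delta)V$. Since $(1+\delta)^p\le(1+\delta)^{2p-1}\le(1+3\delta)^{p-1/2}$,
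$$
G\le K\big(t^2+6\Lambda/c\big)^{p-1/2}V^p .
$$

\smallskip
Thus \eqref{eq:G} holds for some $a=a(s,d)\ge1$, and \eqref{eq:frac} follows.

It remains to prove optimality. For $f\in C_c^\infty(\R)$ let $f_R(t,\omega)=f(t/R)$. By \eqref{eq:T0} and dominated convergence,
\begin{equation}\label{eq:scaling}
R\,h[f_R]=|\Sph^{d-1}|\int_\R R^2T_0(\xi/R)|\widehat f(\xi)|^2\dd\xi\ \xrightarrow[R\to\infty]{}\ \kappa|\Sph^{d-1}|\int_\R|f'|^2\dd t .
\end{equation}
Choosing $f=1$ near the origin, we see that $N(0,\cL_s-W)\ge1$ whenever $0\le W\not\equiv0$. So the additive constant cannot be smaller than $1$.

Next take $X$ and $U$ from Lemma \ref{lem:trial}, and put $V_R(t,\omega)=\kappa R^{-2}U(t/R)$. Then $R\int_\Sigma V_R|f_R|^2=\kappa|\Sph^{d-1}|\int U|f|^2$. The convergence in \eqref{eq:scaling} is uniform on the unit sphere of $X$, so $\cN(h-V_R)\ge n$ for large $R$. For every fixed $a$,
$$
\lim_{R\to\infty}\int_\Sigma V_R^p(a+t^2)^{p-1/2}\le\frac{(1+\eta)n}K ,
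$$
and the limit is zero if the power $p-\frac12$ is lowered. Letting $n\to\infty$ and then $\eta\to0$ proves the remaining claims. \qed

\section{Large Coupling Regime}\label{sec:weyl}

We use Weyl's law for $(-\Delta)^s$: for every real $V\in L^p(\Sigma)$,
\begin{equation}\label{eq:weylfree}
\lim_{\lambda\to\infty}\lambda^{-p}\cN(\cE-\lambda V)=L^{\rm cl}\int_\Sigma V_+^p .
\end{equation}
This is the result of \cite{BiSo} for smooth, compactly supported potentials, extended to $L^p$ in the usual way by \eqref{eq:CLRcyl}. Since $h\le\cE$, applying \eqref{eq:weylfree} to the truncations $V^{(k)}$ shows that for every $V\ge0$
\begin{equation}\label{eq:liminf}
\liminf_{\lambda\to\infty}\lambda^{-p}\cN(h-\lambda V)\ge L^{\rm cl}\int_\Sigma V^p\in[0,\infty].
\end{equation}
We now write $\zeta_j(V)$ and $n(\tau,V)$, so that $\zeta_j(V)=2^j\int_{\{2^j\le|t|<2^{j+1}\}}V_+\dd t\dd\omega$. These numbers are finite by local integrability.

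\subsection{Asymptotic Bounds}

\begin{lemma}\label{lem:upper}
If $V$ is regular, then $\limsup_{\lambda\to\infty}\lambda^{-p}\cN(h-\lambda V)\le L^{\rm cl}\int_\Sigma V^p$.
\end{lemma}

\begin{proof}
Let $0<\eps<1$. Write $v=f+g$, where $f$ is the projection of $v$ onto the modes $(\ell,\xi)$ with $\eps\Theta_\ell(\xi)<\cC$. This set of modes is bounded, and on it $T_\ell(\xi)\ge c_\eps\xi^2$ for some $c_\eps>0$. Hence
$$
h[v]\ge c_\eps\|\partial_tf\|^2+(1-\eps)\cE[g],
$$
and $f$ takes values in a fixed space of spherical harmonics, of finite dimension $D_\eps$. Choose $r$ with $V\le r\1_{\{|t|\le r\}}$. By \eqref{eq:split} with $V_1=V/\eps$ and $V_2=V/(1-\eps)$, and by \eqref{eq:index},
$$
\cN(h-\lambda V)\le D_\eps N_1\Big(\frac{\lambda r}{\eps c_\eps}\1_{[-r,r]}\Big)+\cN\big(\cE-(1-\eps)^{-2}\lambda V\big).
$$
The first term is $O(\lambda^{1/2})=o(\lambda^p)$. Apply \eqref{eq:weylfree} and let $\eps\to0$.
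\end{proof}

\begin{lemma}\label{lem:lower}
There is a constant $c_0=c_0(s,d)>0$ such that for $0\le V\in L^p(\Sigma)$,
$$
\limsup_{\lambda\to\infty}\lambda^{-p}\cN(h-\lambda V)\ge L^{\rm cl}\int_\Sigma V^p+c_0\limsup_{\tau\to0}\tau^pn(\tau,V).
$$
\end{lemma}

\begin{proof}
Fix a real $\phi\in C_c^\infty(\R)$, supported in $\{\frac12<|t|<4\}$ and equal to $1$ on $\{1\le|t|\le2\}$. Let $\phi_j(t)=2^{j/2}\phi(2^{-j}t)$. Then
$$
\int_\Sigma V\phi_j^2\ge\zeta_j(V),\qquad\int_\R|\phi_j^{(k)}|^2\dd t=4^{-j(k-1)}\int_\R|\phi^{(k)}|^2\dd t .
$$
Let $m\ge1$, and let $f=\sum_j\beta_j\phi_j$ be a finite sum over integers $j>m$ in one residue class modulo $3$. The supports of these $\phi_j$ are disjoint and lie in $\{|t|>2^m\}$. By \eqref{eq:T0},
$$
h[f]\lesssim_{s,d}\sum_j|\beta_j|^2,\qquad\|T_0\widehat f\|_{L^2(\R)}^2\lesssim_{s,d}4^{-m}\sum_j|\beta_j|^2 .
$$
For $v\in\cH$, the mixed term in $h[v+f]$ is $\lesssim_{s,d}\|v\|\,\|T_0\widehat f\|_{L^2(\R)}$, and $\cC\|v\|^2\le\cE[v]$. Hence
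$$
h[v+f]\le(1+4^{-m})\cE[v]+A\sum_j|\beta_j|^2,
$$
with $A$ depending only on $s$ and $d$.

Let $V_{\rm in}=V\1_{\{|t|\le2^m\}}$ and $V_{\rm out}=V-V_{\rm in}$. From $|v+f|^2\ge\frac12|f|^2-|v|^2$ we get
$$
\int_\Sigma V|v+f|^2\ge\int_\Sigma(V_{\rm in}-V_{\rm out})|v|^2+\frac12\sum_j\zeta_j(V)|\beta_j|^2 .
$$
Let $v$ range over a negative subspace of $(1+4^{-m})\cE-\lambda(V_{\rm in}-V_{\rm out})$, and use only indices $j$ with $\lambda\zeta_j(V)>2A$. Then $h-\lambda V$ is negative on $v+f$ for every nonzero pair $(v,f)$; in particular $(v,f)\mapsto v+f$ is injective. Choosing the best residue class, we obtain
$$
\cN(h-\lambda V)\ge\cN\big((1+4^{-m})\cE-\lambda(V_{\rm in}-V_{\rm out})\big)+\frac13\#\{j>m:\lambda\zeta_j(V)>2A\}.
$$
By \eqref{eq:holder}, only $O(\ln\lambda)$ indices $j\le m$ satisfy $\lambda\zeta_j(V)>2A$. So \eqref{eq:weylfree} gives
$$
\limsup_{\lambda\to\infty}\lambda^{-p}\cN(h-\lambda V)\ge\frac{L^{\rm cl}}{(1+4^{-m})^p}\int_\Sigma V_{\rm in}^p+\frac1{3(2A)^p}\limsup_{\tau\to0}\tau^pn(\tau,V).
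$$
Now let $m\to\infty$.
\end{proof}

\subsection{Conclusion of Theorem \ref{thm:weyl}}
For regular $V$, apply Lemma \ref{lem:decouple} with $V_1=V_2=2V$, followed by \eqref{eq:1db} and \eqref{eq:CLRcyl}. This gives
$$
\cN(h-V)\le1+C\int_\Sigma V^p+C\sum_{j:\ \zeta_j(V)>\tau_0}\zeta_j(V),
$$
with $C$ and $\tau_0>0$ depending only on $s$ and $d$. The last sum equals
$$
\tau_0n(\tau_0,V)+\int_{\tau_0}^\infty n(\tau,V)\dd\tau\le p'\tau_0^{1-p}\sup_{\tau>0}\tau^pn(\tau,V).
$$
This proves \eqref{eq:weak}, and hence the sufficiency in (i).

Conversely, suppose that $\cN(h-\lambda V)=O(\lambda^p)$. Then $V\in L^p$ by \eqref{eq:liminf}, and $\tau^pn(\tau,V)$ is bounded for small $\tau$ by Lemma \ref{lem:lower}. In particular the sequence $\zeta_j(V)$ is bounded, so the supremum over all $\tau$ is finite. This completes (i). The necessity in (ii) also follows from Lemma \ref{lem:lower}.

Finally, let $0\le V\in L^p$ with $\tau^pn(\tau,V)\to0$, and put $R_k=V-V^{(k)}$. Then $R_k\to0$ in $L^p$. We claim that also $\sup_\tau\tau^pn(\tau,R_k)\to0$. Fix $\tau_1>0$. Only finitely many $\zeta_j(V)$ exceed $\tau_1$, and $\zeta_j(V)\ge\zeta_j(R_k)\to0$ for each $j$. So for large $k$ we have $n(\tau_1,R_k)=0$, and therefore
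$$
\sup_{\tau>0}\tau^pn(\tau,R_k)\le\sup_{\tau\le\tau_1}\tau^pn(\tau,V).
$$
The right-hand side tends to zero with $\tau_1$, which proves the claim.

For $0<\eps<1$, \eqref{eq:index} gives
$$
\cN(h-\lambda V)\le\cN\big(h-(1-\eps)^{-1}\lambda V^{(k)}\big)+\cN\big(h-\eps^{-1}\lambda R_k\big).
$$
Apply Lemma \ref{lem:upper} to the first term and \eqref{eq:weak} to the second. Letting $\lambda\to\infty$, $k\to\infty$ and $\eps\to0$, in this order, we find
$$
\limsup_{\lambda\to\infty}\lambda^{-p}\cN(h-\lambda V)\le L^{\rm cl}\int_\Sigma V^p .
$$
Together with \eqref{eq:liminf}, this proves (ii). \qed

\end{document}
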